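\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Waff}{W_{\mathrm{aff}}}

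\title[The logarithm and the two towers]{The logarithm of a Lubin--Tate group and the isomorphism of the two towers on skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fargues showed that the isomorphism between the Lubin--Tate and Drinfeld towers identifies the space of Newton polygons with a sector of the building of $\mathrm{PGL}_n$. In Iwahori level, it identifies an open simplex with an apartment. We give a short proof of both theorems, with explicit formulas. The point is that a homomorphism of one-dimensional formal groups maps discs onto discs and commutes with logarithms. The valuation of the Hodge--Tate map is therefore dual to the valuation of the torsion points.
\end{abstract}

\maketitle

\section*{Introduction}

This article gives a short proof of Fargues' description of the isomorphism of the two towers on skeleta, both in spherical level \cite[Th\'eor\`eme 6.1]{F} and in Iwahori level \cite[\S 8.5]{F}.

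Let $F$ be a finite extension of $\Qp$, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\X$ be the Lubin--Tate space of height $n\geq 2$. The isomorphism of the towers, followed by the retraction of Drinfeld's space $\Omega$ onto the building $|\I|$, gives a map
$$
|\X^{\an}|\longrightarrow \GL_n(\OO)\backslash|\Omega|\longrightarrow \GL_n(\OO)\backslash|\I|=Q,
$$
where $Q$ is a sector in an apartment. The problem is to compute it. For $\GL_2$ the answer is as follows.
\begin{itemize}
\item The source is an open disc with coordinate $u$, and $Q$ is the half-line $[0,\infty)$ with vertices $0,1,2,\dots$
\item The disc $v(u)\geq q/(q+1)$ goes to the vertex $0$, and the circle $v(u)=q^{1-k}/(q+1)$ goes to the vertex $k$.
\item Between two consecutive circles, the map is an affine function of $v(u)$.
\end{itemize}

For general $n$, let $H$ be a point of $\X^{\an}$ and let $\sum a_kX^k$ be its logarithm. We show that the slopes $\lambda_1\geq\dots\geq\lambda_n$ of the Newton polygon of $[\pi]_H$ and the image $(x_1\leq\dots\leq x_n)$ of $H$ in $Q$ are related by
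$$
x_i=\frac1{q-1}-\min_k\bigl(v(a_k)+k\lambda_i\bigr),\qquad
\lambda_i=\int_{x_i}^{\infty}q^{-\#\{j\geq1\,:\,x_j\leq t\}}\,dt,
$$
where $x_{j+n}=x_j+1$. These formulas hold on all the chambers at once, and the theorems can be read from them.

The article is arranged as follows.
\begin{itemize}
\item Section 1 proves the two formulas. The main step is Proposition~\ref{key}, which computes the annihilator of the torsion points of a disc.
\item Section 2 studies the integral as a function of $n$ real variables.
\item Section 3 deduces the theorem in spherical level (Theorem~\ref{spherical}).
\item Section 4 deduces the theorem in Iwahori level (Theorem~\ref{iwahori}). The arXiv version of \cite{F}, to which our numbering refers, leaves its proof to the reader.
\item The appendix fixes the conventions on the building.
\end{itemize}

No result proved in \cite{F} is used. We take as known the facts needed to state the theorems: the coordinates on Lubin--Tate spaces, the duality which defines the Hodge--Tate map, the fact that the isomorphism of the towers lifts this map, and the quotients of the building. Beyond these we need only Newton polygons of power series and the first properties of formal groups.

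The theorems, and the definitions which enter into them, are due to Fargues. He points to Yu \cite{Yu} for earlier computations and credits Genestier and Lafforgue with suggesting the Iwahori case. His proof, the only earlier one that I know, computes the Hodge--Tate map by d\'evissage to Raynaud's group schemes and constructs adapted bases by induction. It then follows Newton polygons through isogenies in order to reduce to one chamber. None of these steps is needed here. The nearest statements in \cite{F} to Proposition~\ref{key} are the integral formulas of its \S4, which are deduced from the d\'evissage.

The tools are classical. The functions $\eta_f$ are Lubin's copolygons \cite{Lu2,Lu3}, and they also appear in \cite[Appendice B]{F}. The comparison of the logarithms of $H$ and of a group of height one goes back to Tate \cite[\S4]{Ta}. Schneider and Teitelbaum \cite[\S3]{ST} follow discs through this comparison when $H$ has $\OO$-height one, with the valuation of the period as an input. Rabinoff \cite{Ra} uses the logarithm to locate torsion points. For Drinfeld modules, analogous relations between norms and torsion points are studied in \cite[\S3]{FKS}.

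\section{A formula for the valuation of the Hodge--Tate map in terms of the logarithm}

Let $\breve F$ be the completed maximal unramified extension of $F$. Let $K|\breve F$ be algebraically closed and complete for a real valuation $v$ with $v(\pi)=1$. Write $\m$ for the maximal ideal of $\OO_K$, and $B(s)=\{z\in K: v(z)\geq s\}$ for $s\in\R$.

\subsection{Images of discs}

Recall the theorem of the Newton polygon \cite{La}. If a nonzero series $\sum_{k\geq0}a_kX^k$ converges on $\m$ and $s>0$, then its number of zeros in $B(s)$, counted with multiplicity, is the largest $k$ which minimizes $v(a_k)+ks$.

For $f=\sum_{k\geq1}a_kX^k$ convergent on $\m$, with $a_1\neq0$, put
$$
\eta_f(s)=\min_k\bigl(v(a_k)+ks\bigr)\qquad(s>0).
$$
This function is continuous, piecewise affine and strictly increasing. It equals $s+v(a_1)$ for large $s$.

\begin{lemm}\label{discs}
The left derivative of $\eta_f$ at $s$ is the number of zeros of $f$ in $B(s)$, and $f(B(s))=B(\eta_f(s))$. If $g$ is a second such series, with coefficients in $\OO_K$, then $\eta_{f\circ g}=\eta_f\circ\eta_g$.
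\end{lemm}

\begin{proof}
The first assertion is the theorem just recalled. By the same theorem, $f-y$ has a zero in $B(s)$ if and only if $v(y)\geq\eta_f(s)$. This is the second assertion. The third follows, because $v(K^\times)$ is dense in $\R$.
\end{proof}

\subsection{The logarithm}

By a \emph{formal module} we mean a one-dimensional formal $\OO$-module of finite height over $\OO_K$, with a chosen coordinate. Let $H$ be one, of height $n$. Let $T$ be its Tate module and $V=T[1/\pi]$. We identify $V/T$ with the torsion of $H(\m)$. For $e\in V$ we write $v(e)$ for the valuation of the corresponding torsion point.

The logarithm $\log_H=X+\cdots$ converges on $\m$. Its zeros are simple, and they are the torsion points. Every homomorphism $f:H\to H'$ of formal modules satisfies
\begin{equation}\label{log}
\log_{H'}\circ f=f'(0)\,\log_H .
\end{equation}
Put $\|f\|=v(f'(0))$. By \eqref{log} this is finite when $f\neq0$. Put also
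$$
\ell_H(s)=\frac1{q-1}-\eta_{\log_H}(s).
$$
For $f\neq0$, Lemma~\ref{discs} turns \eqref{log} into
\begin{equation}\label{ell}
\ell_{H'}(\eta_f(s))=\ell_H(s)-\|f\| .
\end{equation}

The series $[\pi]_H$ has a unit coefficient, so $\eta=\eta_{[\pi]_H}$ is a bijection of $(0,\infty)$. By \eqref{ell} we have $\ell_H\circ\eta=\ell_H-1$. Hence $\ell_H$ is a decreasing homeomorphism of $(0,\infty)$ onto $\R$. Its inverse $\rho=\rho_H$ satisfies
\begin{equation}\label{abel}
\rho(t+1)=\eta^{-1}(\rho(t)).
\end{equation}

\subsection{The annihilator of the torsion points of a disc}

Let $L$ be the Lubin--Tate module of height one with $[\pi]_L=\pi X+X^q$, and fix a generator of its Tate module. Passage to Tate modules gives an isomorphism
$$
\Hom_\OO(H,L)\xrightarrow{\ \sim\ }T^*=\Hom_\OO(T,\OO).
$$
This is Cartier duality if $F=\Qp$, and the duality of \cite{Fa} in general. By definition, the \emph{Hodge--Tate map} of the dual of $H$ is the $\OO$-linear map
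$$
T^*\longrightarrow\OO_K,\qquad \ph\longmapsto\ph'(0).
$$
Its valuation $\ph\mapsto\|\ph\|$ extends to an additive norm on $V^*$.

\begin{defi}
For $t\in\R$, let $C_t=C_t(H)$ be the finite $\OO$-module of torsion points of $H$ which lie in $B(\rho_H(t))$.
\end{defi}

\begin{prop}\label{key}
An element $\ph$ of $T^*$ kills $C_t$ if and only if $\|\ph\|>t$.
\end{prop}

\begin{proof}
We may assume $\ph\neq0$. By Lemma~\ref{discs} and \eqref{ell}, $\ph$ maps $B(\rho_H(t))$ onto $B(\rho_L(t-\|\ph\|))$. By \eqref{log}, $\ph(z)$ is a torsion point if and only if $z$ is. Therefore
$$
\ph(C_t(H))=C_{t-\|\ph\|}(L).
$$
The largest valuation of a nonzero torsion point of $L$ is $1/(q-1)$. So $\eta_{\log_L}(s)=s$ for $s\geq1/(q-1)$, and $\rho_L(0)=1/(q-1)$. Thus $C_\tau(L)=0$ if and only if $\tau<0$.
\end{proof}

\subsection{Adapted bases and the formula}

Let $\PP=\PP(H):[1,q^n]\to[0,1]$ be the Newton polygon of $[\pi]_H$, and let $-\lambda_i$ be its slope on $[q^{i-1},q^i]$. We call $\lambda_1\geq\dots\geq\lambda_n$ the slopes of $\PP$. We have
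$$
\dim_{\mathbb F_q}\bigl(H[\pi]\cap B(s)\bigr)=\#\{i:\lambda_i\geq s\},\qquad
\eta(s)=\min_a\bigl(\PP(a)+as\bigr).
$$
Put $\lambda_i^{(1)}=\lambda_i$ and $\lambda_i^{(k+1)}=\eta^{-1}(\lambda_i^{(k)})$. In other words, $\lambda_i^{(k+1)}$ is the steepest slope of the convex hull of $\PP$ and the point $(0,\lambda_i^{(k)})$. These numbers depend only on $\PP$.

\begin{defi}
Following \cite{F}, a basis $(e_1,\dots,e_n)$ of $T$ is \emph{adapted} if $v(\pi^{-k}e_i)=\lambda_i^{(k)}$ for all $i$ and all $k\geq1$. We call it \emph{split}, with \emph{weights} $x\in\R^n$, if its dual basis satisfies
$$
\Bigl\|\sum_i c_ie_i^*\Bigr\|=\min_i\bigl(v(c_i)+x_i\bigr)\qquad\text{for all }c_i\in\OO .
$$
\end{defi}

Split bases exist, as they do for any norm on $V^*$ (Fact~\ref{building}).

\begin{theo}\label{formula}
Let $(e_i)$ be a split basis with weights $x$. Put $k_i(t)=\#\{k\geq0:x_i+k\leq t\}$.
\begin{enumerate}
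\item[(a)] For $k\geq1$ we have $v(\pi^{-k}e_i)=\rho(x_i+k-1)$, and
$$
\rho(t)=\int_t^\infty q^{-k_1(\tau)-\dots-k_n(\tau)}\,d\tau .
$$
\item[(b)] If $x_1\leq\dots\leq x_n$, then $\lambda_i^{(k)}=\rho(x_i+k-1)$. In particular
$$
\boxed{\ \|e_i^*\|=\ell_H(\lambda_i).\ }
$$
\item[(c)] A basis of $T$ is adapted if and only if it is split with nondecreasing weights.
\end{enumerate}
\end{theo}

\begin{proof}
A basis $(e_i)$ is split with weights $x$ exactly when
$\{\ph\in T^*:\|\ph\|>t\}=\bigoplus_i\pi^{k_i(t)}\OO e_i^*$ for all $t$. By Proposition~\ref{key} and the perfect pairing $T^*\times V/T\to F/\OO$, this is equivalent to
\begin{equation}\label{Ct}
C_t=\Bigl(\bigoplus_i\pi^{-k_i(t)}\OO e_i\Bigr)\Big/T\qquad\text{for all }t .
\end{equation}

(a) By \eqref{Ct}, the point $\pi^{-k}e_i$ lies in $C_t$ if and only if $x_i+k-1\leq t$. This gives its valuation. By Lemma~\ref{discs} applied to $\log_H$, we have $\rho'(t)=-1/\#C_t$ outside a discrete set. Since $\rho(+\infty)=0$, the integral formula follows from \eqref{Ct}.

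(b) By \eqref{Ct}, the space $H[\pi]\cap B(\rho(t))$ has dimension $\#\{i:x_i\leq t\}$. So $\lambda_i=\rho(x_i)$, and we conclude by \eqref{abel}.

(c) Order the given split basis so that its weights $x$ are nondecreasing. It is then adapted, by (a) and (b). Conversely, form the right side of \eqref{Ct} with these $x_i$ and with any adapted basis. This module is contained in $C_t$ by (b), and it has the same order $q^{\sum k_i(t)}$. So \eqref{Ct} holds for the adapted basis, which is therefore split with weights $x$.
\end{proof}

Recall that every finite submodule of $V/T$ is the kernel of an isogeny $f:H\to H'$ \cite{Lu1}. Through $f$, the Tate module of $H'$ is the inverse image of that submodule in $V$.

\begin{lemm}\label{isogeny}
Let $(e_i)$ be split with weights $x$, and let $a\in\N^n$. Let $f:H\to H'$ be the isogeny whose kernel is generated by the $\pi^{-a_i}e_i$. Then $(\pi^{-a_i}e_i)$ is a split basis for $H'$, with weights $x_i+a_i-\|f\|$.
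\end{lemm}

\begin{proof}
The map $\ph\mapsto\ph\circ f$ sends its dual basis to $(\pi^{a_i}e_i^*)$, and $\|\ph\circ f\|=\|\ph\|+\|f\|$.
\end{proof}

\begin{rema}
We shall not need the formula $\|\ph\|=\sum_{z\in\ker\ph\setminus\{0\}}v(z)$, valid for $\ph\neq0$, which is the main result of \cite[\S1]{F}. A proof of it by power series is sought there, and \eqref{ell} provides one. Indeed \eqref{ell} shows that $\eta_\ph(s)\to0$ as $s\to0$. So $\eta_\ph(s)-s$ goes from $0$ to $\|\ph\|$, and its derivative is the number of nonzero points of $\ker\ph$ in $B(s)$. It remains to integrate.
\end{rema}

\section{A piecewise affine map from the apartment to the open simplex}

Let $\A=\R^n/\R(1,\dots,1)$ be the standard apartment (see the appendix), and put
$$
\Delta=\{(v_1,\dots,v_n)\in\R_{>0}^n: v_1+\dots+v_n=1\}.
$$

\begin{defi}
Extend $x\in\R^n$ to a sequence by $x_{j+n}=x_j+1$. For $i\geq1$ put
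$$
m_i(t)=\#\{j\geq i:x_j\leq t\},\qquad
\rho_i(t)=\int_t^\infty q^{-m_i(\tau)}\,d\tau,\qquad
\theta_i(x)=(q-1)\rho_i(x_i).
$$
\end{defi}

Thus $\rho_1$ is the integral of Theorem~\ref{formula}(a). Each $\rho_i$ is a decreasing homeomorphism of $\R$ onto $(0,\infty)$, with slope $-1$ near $-\infty$. We have $\rho_{i+n}(t)=\rho_i(t-1)$, and so $\theta_{i+n}=\theta_i$. The numbers $\theta_i(x)$ depend only on the class of $x$ in $\A$.

\begin{prop}\label{theta}
The map $\theta=(\theta_1,\dots,\theta_n)$ is an injection of $\A$ into $\Delta$, affine on each closed chamber. Moreover $x_i\leq x_{i+1}$ if and only if $\theta_{i+1}(x)\leq q\,\theta_i(x)$.
\end{prop}

\begin{proof}
The function $m_i-m_{i+1}$ is the indicator function of $[x_i,\infty)$. So $\rho_{i+1}=q\rho_i$ on $[x_i,\infty)$, and $\rho_{i+1}=\rho_i+\theta_i$ on $(-\infty,x_i]$. In other words
\begin{equation}\label{rec}
\rho_{i+1}=E_{\theta_i}\circ\rho_i,\qquad\text{where }E_a(s)=\min(qs,\,s+a).
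\end{equation}
In particular $q\theta_i=(q-1)\rho_{i+1}(x_i)$. Comparison with $\theta_{i+1}=(q-1)\rho_{i+1}(x_{i+1})$ gives the last assertion.

Put $E=E_{\theta_n}\circ\dots\circ E_{\theta_1}$, a bijection of $(0,\infty)$. By \eqref{rec},
$$
\rho_1(t-1)=E(\rho_1(t)).
$$
Near $-\infty$ this reads $1=\sum\theta_i$, so $\theta(x)\in\Delta$. Choose the representative of $x$ for which $\rho_1(t)=-t$ near $-\infty$. Then $\rho_1(t)=E^{-k}(k-t)$ for all large integers $k$. Hence $\theta(x)$ determines $\rho_1$, then each $\rho_i$ by \eqref{rec}, and then $x_i=\rho_i^{-1}(\theta_i/(q-1))$. So $\theta$ is injective.

On a closed chamber, none of the differences $x_j-x_k$ changes sign. We can therefore list the indices $j\geq i$ as $j_1,j_2,\dots$ in such a way that $x_{j_1}\leq x_{j_2}\leq\cdots$ on the whole chamber. If $i=j_r$, then
$$
\rho_i(x_i)=\sum_{k\geq r}q^{-k}\,(x_{j_{k+1}}-x_{j_k}).
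$$
A convergent sum of affine functions is affine.
\end{proof}

\section{The isomorphism of the two towers on skeleta in spherical level}

\subsection{The skeleton and the map to the building}\label{setting}

The Lubin--Tate space is $\X=\Spf\OO_{\breve F}[[u_1,\dots,u_{n-1}]]$. We choose the coordinates so that the Newton polygon of $[\pi]$ is the lower convex hull of $(1,1)$, the points $(q^i,v(u_i))$, and $(q^n,0)$ \cite{GH}. The skeleton is $S(\X^{\an})=(0,\infty]^{n-1}$, and the retraction $r$ of the Berkovich space $|\X^{\an}|$ onto it is $(v(u_i))_i$. Taking the convex hull maps the skeleton onto the space of polygons
$$
\Newt=\Bigl\{\lambda_1\geq\dots\geq\lambda_n>0:\ \sum_i(q^i-q^{i-1})\lambda_i=1\Bigr\},
$$
which carries the affine structure induced by $\R^n$.

Every point of $|\X^{\an}|$ comes from a formal module $H$ over some $\OO_K$. The Hodge--Tate map $V^*\to K$ spans a line in $V\otimes_FK$, and a basis of $T$ turns this line into a point of $\Omega(K)$. By construction \cite{Points}, this point is the image of $H$ and its basis under the isomorphism of the towers, followed by the projection to $\Omega$. Its image in the building is the class of $\|\cdot\|$. Hence \emph{the image $x(H)$ of $H$ in $\GL_n(\OO)\backslash|\I|=Q$ is the vector of weights of a split basis, arranged in nondecreasing order.}

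\subsection{Chambers, operators and vertices in the space of polygons}

We recall the definitions of \cite[\S5]{F}.
\begin{itemize}
\item Let $i<j$ and $b\in\N$. To the wall $x_j-x_i=b$ of $Q$ is attached the wall $\lambda_i^{(b+1)}=\lambda_j$ of $\Newt$. Half-apartments are obtained by replacing both equalities by $\geq$, or both by $\leq$.
\item To a chamber $S=\{b_{ij}\leq x_j-x_i\leq b_{ij}+1\text{ for all }i<j\}$ of $Q$ is attached
$$
\Newt(S)=\{\lambda_i^{(b_{ij}+1)}\geq\lambda_j\geq\lambda_i^{(b_{ij}+2)}\text{ for all }i<j\}.
$$
\item For $a\in\N^n$, the operator $\pi^{-a}=(\pi^{-a_1},\dots,\pi^{-a_n})$ sends $\PP(H)$ to $\PP(H')$. Here $H'$ is the quotient of $H$ by the submodule generated by the $\pi^{-a_i}e_i$, for an adapted basis $(e_i)$.
\item To a vertex $a\in\N^n$ of $Q$ is attached $\PP_a=\pi^{-a}\cdot\PP_0$, where $\PP_0$ is the polygon with a single slope.
\end{itemize}
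We do not assume that the operators are well defined, or that the $\Newt(S)$ triangulate $\Newt$. Both facts are part of the theorem.

\subsection{The theorem}

\begin{theo}[Fargues]\label{spherical}
There is a bijection $\psi:\Newt\to Q$ for which the diagram
$$
\xymatrix{
|\X^{\an}|\ar[rrr]\ar[d]_r&&&\GL_n(\OO)\backslash|\Omega|\ar[d]^r\\
S(\X^{\an})\ar@{->>}[r]&\Newt\ar[r]^-{\psi}&Q\ar[r]^-{\sim}&\GL_n(\OO)\backslash|\I|
}
$$
commutes. It has the following properties.
\begin{enumerate}
\item[(a)] It maps each wall and each half-apartment of $\Newt$ onto the corresponding one of $Q$.
\item[(b)] For each chamber $S$ of $Q$, the set $\Newt(S)$ is an affine simplex, and $\psi$ maps it affinely onto $S$. Thus the $\Newt(S)$ triangulate $\Newt$, and $\psi$ is simplicial.
\item[(c)] The operators $\pi^{-a}$ are well defined, and $\psi(\pi^{-a}\cdot\PP)=\pr_Q(\psi(\PP)+a)$.
\item[(d)] For each vertex $a$ of $Q$ we have $\psi(\PP_a)=a$.
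\end{enumerate}
\end{theo}

\begin{proof}
For $x\in Q$ put $\mu(x)=(\rho_1(x_1),\dots,\rho_1(x_n))$, a nonincreasing sequence. On $[x_i,\infty)$ we have $m_1=m_i+i-1$, so
\begin{equation}\label{mu}
\theta_i(x)=(q^i-q^{i-1})\,\mu_i(x)\qquad(x\in Q,\ 1\leq i\leq n).
\end{equation}
By Proposition~\ref{theta}, $\mu$ is an injection of $Q$ into $\Newt$, affine on each chamber. By Theorem~\ref{formula}, $\mu(x(H))=\PP(H)$ for every $H$. Every polygon is of the form $\PP(H)$, so $\mu$ is bijective. The diagram commutes with $\psi=\mu^{-1}$.

If $x=\psi(\PP)$, then $\lambda_i^{(b+1)}=\rho_1(x_i+b)$ and $\lambda_j=\rho_1(x_j)$ by Theorem~\ref{formula}(b). Since $\rho_1$ is strictly decreasing, this proves (a). It follows that $\Newt(S)=\mu(S)$, which proves (b).

An adapted basis is split with weights $x(H)$, by Theorem~\ref{formula}(c). Lemma~\ref{isogeny} gives $x(H')=\pr_Q(x(H)+a)$, which proves (c). Finally $\psi(\PP_0)=0$ by (a), so (d) follows from (c).
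\end{proof}

\begin{rema}
On the fundamental chamber we have $\eta(\lambda_i)=\rho(x_i-1)\geq\lambda_1$. As $\ell_H(s)=\frac1{q-1}-s$ for $s\geq\lambda_1$, the boxed formula becomes
$$
\|e_i^*\|=\frac q{q-1}-\eta(\lambda_i)=\frac q{q-1}-\PP(q^i)-q^i\lambda_i .
$$
This corrects the last display in the proof of \cite[Th\'eor\`eme 6.1]{F}, whose value at $\PP_0$ depends on $i$. That proof uses only the fact that the expression is affine.
\end{rema}

\section{The isomorphism on skeleta in Iwahori level}

\subsection{Chains of isogenies}

The Lubin--Tate space $\Y$ of Iwahori level classifies points $H_1$ of $\X$ together with a chain
$$
H_1\xrightarrow{f_1}H_2\longrightarrow\cdots\longrightarrow H_n\xrightarrow{f_n}H_1
$$
of isogenies of degree $q$ whose composite is $\pi$. The map $\Y^{\an}\to\X^{\an}$ is finite \'etale. One has $\Y\simeq\Spf\OO_{\breve F}[[y_1,\dots,y_n]]/(y_1\cdots y_n-\pi)$, where $y_i$ is the tangent map of $f_i$ (see \cite[\S3]{TY}). The skeleton of $\Y^{\an}$ is $\Delta$, and the retraction $r:|\Y^{\an}|\twoheadrightarrow\Delta$ is given by $v_i=\|f_i\|$.

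The $q-1$ nonzero points of $\ker f_i$ are permuted transitively by $\OO^\times$, so they have the same valuation. By Weierstrass preparation, this valuation is $v_i/(q-1)$. Thus $\eta_{f_i}=E_{v_i}$, and $\eta_{[\pi]}=E_{v_n}\circ\dots\circ E_{v_1}$ on $H_1$. The polygon of $H_1$ therefore depends only on $(v_i)$. This defines a map $\PP:\Delta\to\Newt$.

Identify the rational Tate modules of $H_1,\dots,H_n$ through the $f_i$. Extend a basis $(e_1,\dots,e_n)$ of $T(H_1)$ by $e_{j+n}=\pi^{-1}e_j$. We call it \emph{compatible} with the chain if $(e_i,\dots,e_{i+n-1})$ is a basis of $T(H_i)$ for $1\leq i\leq n$. The compatible bases form one orbit under the Iwahori subgroup $I$. By Fact~\ref{building} and \S\ref{setting}, a compatible split basis exists, and \emph{its vector of weights is the image of the chain in $I\backslash|\I|=\A$.}

\subsection{The operators of the affine Weyl group}

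Let $a\in\N^n$ and $\sigma\in\mathfrak S_n$. We recall the definition of the operator $\pi^{-a}\rtimes\sigma$ on $\Delta$ from \cite[\S8.1]{F}. Given a point of $\Delta$, choose a chain above it, and a compatible basis $(e_i)$ which is adapted up to order. There is a chain of quotients of $H_1$ with which the basis $(\pi^{-a_i}e_{\sigma(i)})_i$ is compatible. The operator sends the given point to the image of this new chain in $\Delta$. Again, independence of the choices is part of the theorem.

\subsection{Statement and proof of the theorem}

Put
$$
Q(\Delta)=\{v_1\geq v_2/q\geq\dots\geq v_n/q^{n-1}\}\subset\Delta .
$$

\begin{theo}[Fargues]\label{iwahori}
The map $\theta:\A\to\Delta$ is a homeomorphism. Its inverse $\Psi$ is the map induced on skeleta by the isomorphism of the towers: the composite $|\Y^{\an}|\to I\backslash|\Omega|\to I\backslash|\I|=\A$ equals $\Psi\circ r$. The diagram
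$$
\xymatrix{
|\Y^{\an}|\ar@{->>}[r]^-r\ar[d]&\Delta\ar[r]^-{\Psi}\ar[d]^{\PP}&\A\ar[d]^{\pr_Q}\\
|\X^{\an}|\ar@{->>}[r]&\Newt\ar[r]^-{\psi}&Q
}
$$
commutes, and the following assertions hold.
\begin{enumerate}
\item[(a)] The operator $\pi^{-a}\rtimes\sigma$ is well defined, and $\Psi$ transforms it into $x\mapsto(x_{\sigma(i)}+a_i)_i$. These operators thus give an action of $\Waff$ on $\Delta$, for which $\Psi$ is equivariant.
\item[(b)] The sector $Q$ corresponds to $Q(\Delta)$, and the fundamental chamber $S_0$ corresponds to
$$
\{v_1\geq v_2/q\geq\dots\geq v_n/q^{n-1}\geq v_1/q^n\}.
$$
The restriction $\PP:Q(\Delta)\to\Newt$ is the bijection given by $\lambda_i=v_i/(q^i-q^{i-1})$.
\item[(c)] The triangulation of $Q(\Delta)\simeq\Newt$ extends uniquely to a $\Waff$-invariant triangulation of $\Delta$. Its simplices are affine simplices, and $\Psi$ is a simplicial isomorphism which is affine on each of them.
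\item[(d)] The correspondence which sends a chain to $H_i$ induces $\pr_Q\circ R^{i-1}:\A\to Q$. Here $R(x)=(x_2,\dots,x_n,x_1+1)$ is the rotation of order $n$ about the barycentre of $S_0$.
\item[(e)] Let $Q'=\{x_1<\dots<x_n\}$, and let $U$ be its inverse image in $\X^{\an}$. Over $U$, the group $H[\pi]$ has a complete flag of canonical subgroups, the $i$-th of which consists of the $q^i$ points of largest valuation. This flag is an analytic section of $\Y^{\an}\to\X^{\an}$ over $U$, and it induces the inclusion $Q'\subset\A$.
\end{enumerate}
\end{theo}

\begin{proof}
Take a chain and a compatible split basis $(e_i)$ with weights $x$. By Lemma~\ref{isogeny}, the basis $(e_i,\dots,e_{i+n-1})$ is split for $H_i$, with weights $(x_i,\dots,x_{i+n-1})$ up to a common constant. By Theorem~\ref{formula}(a) applied to $H_i$, the generator $\pi^{-1}e_i$ of $\ker f_i$ has valuation $\rho_i(x_i)$. Hence
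$$
\boxed{\ \|f_i\|=\theta_i(x).\ }
$$
Since $r$ is onto, so is $\theta$. By Proposition~\ref{theta} it is a continuous bijection, hence a homeomorphism by invariance of domain. The boxed formula says that $\Psi\circ r$ sends the chain to $x$. The diagram commutes because $x(H_1)=\pr_Q(x)$.

(a) By Theorem~\ref{formula}(c), a basis is adapted up to order exactly when it is split. By Lemma~\ref{isogeny}, the basis $(\pi^{-a_i}e_{\sigma(i)})$ is then split, with weights $(x_{\sigma(i)}+a_i)$ up to a constant.

(b) The sector $Q$ is defined by $x_i\leq x_{i+1}$ for $1\leq i<n$. The chamber $S_0$ is defined by the same inequalities for $1\leq i\leq n$. Apply the last assertion of Proposition~\ref{theta}, and then \eqref{mu}.

(c) Transport the triangulation of $\A$ by $\theta$. It has the stated properties by (a), (b), Proposition~\ref{theta} and Theorem~\ref{spherical}(b). It is unique because the translates of $Q$ under $\Waff$ cover $\A$.

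(d) The weights found above for $H_i$ are $R^{i-1}(x)$. The map $R$ permutes the vertices of $S_0$ cyclically.

(e) The set $U$ is the open set $\{\lambda_1>\dots>\lambda_n\}$. Let $H$ be a point of $U$ and $(e_i)$ an adapted basis. By \eqref{Ct}, the subgroup $H[\pi]\cap B(\lambda_i)$ is generated by $\pi^{-1}e_1,\dots,\pi^{-1}e_i$. These subgroups form the canonical flag. So a chain starting at $H$ has its image in $Q'$ if and only if the kernels of the $f_i\circ\dots\circ f_1$ form this flag. Now the inverse image of $U$ in $\Y^{\an}$ is the disjoint union of the open sets lying over the $\sigma Q'$, for $\sigma\in\mathfrak S_n$. The one lying over $Q'$ is thus finite \'etale of degree one over $U$, and it is the required section.
\end{proof}

\appendix
\section{The building of $\mathrm{PGL}_n$}

An additive norm on a finite-dimensional $F$-vector space is a function $\|\cdot\|$ with values in $\R\cup\{\infty\}$, finite away from $0$, such that
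$$
\|c\ph\|=v(c)+\|\ph\|,\qquad \|\ph_1+\ph_2\|\geq\min(\|\ph_1\|,\|\ph_2\|).
$$
We realize the building $|\I|$ of $\mathrm{PGL}_n(F)$ as the set of additive norms on the dual $(F^n)^*$, modulo constants. A lattice $\Lambda\subset F^n$ gives the vertex $\ph\mapsto\min v(\ph(\Lambda))$. A point of $\Omega(K)$ is a line $Kz\subset K^n$ contained in no $F$-rational hyperplane. The retraction $r$ sends it to the norm $\ph\mapsto v(\ph(z))$.

Let $(e_i)$ be the canonical basis of $F^n$. The apartment $\A=\R^n/\R(1,\dots,1)$ is embedded in $|\I|$ by sending $x$ to the norm $\sum c_ie_i^*\mapsto\min_i(v(c_i)+x_i)$. So the lattice $\bigoplus\pi^{a_i}\OO e_i$ is the point $a$. The walls are the hyperplanes $x_j-x_i=b$ with $i<j$ and $b\in\Z$. The chambers are the closed simplices which they cut out. The group $\Waff$ consists of the maps $x\mapsto(x_{\sigma(i)}+a_i)_i$ with $\sigma\in\mathfrak S_n$ and $a\in\Z^n$. Put
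$$
Q=\{x_1\leq\dots\leq x_n\},\qquad S_0=\{x_1\leq\dots\leq x_n\leq x_1+1\}.
$$
The projection $\pr_Q:\A\to Q$ sorts the coordinates. The Iwahori subgroup $I\subset\GL_n(\OO)$ is the stabilizer of the lattices $\langle\pi^{-1}e_1,\dots,\pi^{-1}e_{i-1},e_i,\dots,e_n\rangle$, which are the vertices of $S_0$.

\begin{fact}[\cite{GI,BT}]\label{building}
Each $I$-orbit in $|\I|$ meets $\A$ in exactly one point. Each $\GL_n(\OO)$-orbit meets $Q$ in exactly one point.
\end{fact}

\begin{rema}
In \cite{F} the space $F^n$ is identified with its dual, which brings in a transposition and the opposite Iwahori subgroup. We keep the two spaces apart and label vertices by lattices in $F^n$. This gives the signs of the statements in \cite{F}. Labelling by lattices in the dual would replace $x\in\A$ by $-x$, and $x\in Q$ by $(-x_n,\dots,-x_1)$.
\end{rema}

\end{document}
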